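# Unimodular Taylor coefficients and zeros of entire functions of exponential type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F=\sum\omega_nz^n/n!$ be an entire function of exponential type that is not an exponential. Hadassi and Sodin proved that if $|\omega_n|=1$ on a set of positive lower density, then the zero counting function $n_F$ grows linearly. We remove the density hypothesis: the number of $n\le N$ with $|\omega_n|=1$ is at most $(2+\varepsilon)n_F(CN)+\varepsilon\log N$ for all large $N$, and the constant $2$ is optimal. When all $\omega_n$ are unimodular, we bound their optimal constant explicitly from both sides. When $|\omega_n|$ is bounded above and below, we prove that $n_F(R)\log R/\sqrt R\to\infty$ and that this is best possible. This answers a question of theirs in the negative.

## 1. Introduction

Throughout, $F(z)=\sum_{n\ge0}\omega_nz^n/n!$ is entire and of exponential type. We write $n_F(R)$ for its number of zeros in $|z|\le R$, with multiplicity, and $M_F(R)=\max_{|z|=R}|F|$. We call $F$ an *exponential* if $F(z)=be^{az}$ with $a,b\in\mathbb C$.

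### Known results

Suppose $F$ is not an exponential. If all $|\omega_n|=1$, Carlson (1915; see [EO], [HS]) proved that the zeros $\lambda$ of $F$ satisfy $\sum1/|\lambda|=\infty$. Eremenko and Ostrovskii [EO] proved that the indicator of such an $F$ is nonnegative. The strongest results known to us are those of Hadassi and Sodin [HS].

**(A)** If all $|\omega_n|=1$, then $\liminf n_F(R)/R\ge c$ for an unspecified absolute constant $c>0$. More generally, if $F$ has type at most $\sigma$ and $\{n:|\omega_n|=1\}$ has lower density $d>0$, then $\liminf n_F(R)/R\ge\chi(d,\sigma)$ for an unspecified $\chi(d,\sigma)>0$.

**(B)** If $0<\inf|\omega_n|\le\sup|\omega_n|<\infty$, then $\limsup n_F(R)/\sqrt R>0$, and $\liminf n_F(R)/R^\beta>0$ for every $\beta<1/2$.

They leave open the best constant in (A), and whether $\beta=1/2$ is allowed in (B).

### New results

Put $U_F(N)=\#\{0\le n\le N:|\omega_n|=1\}$. Our main theorem makes no assumption on the set of unimodular coefficients.

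**Theorem 1.** (a) *For every $\varepsilon>0$ there is a constant $C_\varepsilon$ with the following property. If $F$ has exponential type at most $\sigma$ and is not an exponential, then for all sufficiently large integers $N$,*
$$U_F(N)\le(2+\varepsilon)\,n_F\big(C_\varepsilon(1+\sigma)^3N\big)+\varepsilon\log N.\tag{1}$$

(b) *There are a non-exponential $F$ of exponential type and integers $N_j\to\infty$ such that $U_F(N_j)\ge2n_F(N_j^2)$ and $U_F(N_j)\ge N_j^{1/4}$. Hence $2+\varepsilon$ in (1) cannot be replaced by a number less than $2$, whatever the other constants.*

Taking $\varepsilon=1$ gives the following.

**Corollary 2.** *Let $F$ be as in Theorem 1(a), and let $\underline d,\overline d$ be the lower and upper densities of $\{n:|\omega_n|=1\}$. Then, with an absolute constant $c>0$,*
$$\liminf_{R\to\infty}\frac{n_F(R)}R\ge\frac{c\,\underline d}{(1+\sigma)^3},\qquad \limsup_{R\to\infty}\frac{n_F(R)}R\ge\frac{c\,\overline d}{(1+\sigma)^3}.$$

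This contains (A), with the optimal order of dependence on the density. Indeed, for $\zeta=e^{2\pi i/k}$ and $k\ge2$, the function $(e^z+e^{\zeta z})/2$ has density $1/k$ and $\lim n_F(R)/R=|1-\zeta|/\pi\le2/k$.

Theorem 1 also covers sets of density zero. For example, if $|\omega_p|=1$ for every prime $p$, it gives $\liminf n_F(R)\log R/R>0$.

Next, let $c_*$ be the infimum of $\liminf n_F(R)/R$ over all non-exponential $F$ with $|\omega_n|=1$ for every $n$.

**Theorem 3.** $\ 1/1200\le c_*<1/\pi$.

For functions of completely regular growth, the theorem and examples in [EO] give the sharp constant $1/\pi$. Theorem 3 shows that this natural candidate is wrong in general. We do not determine $c_*$.

Finally, we find the exact threshold in (B).

**Theorem 4.** (a) *If $0<\inf|\omega_n|\le\sup|\omega_n|<\infty$ and $F$ is not an exponential, then*
$$\lim_{R\to\infty}\frac{n_F(R)\log R}{\sqrt R}=\infty .$$

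(b) *Let $\varphi(R)\to\infty$ and $\varepsilon>0$. There is a non-exponential $F$ with $\sup_n|\omega_n-1|\le\varepsilon$ such that $n_F(R_j)\le\varphi(R_j)\sqrt{R_j}/\log R_j$ along a sequence $R_j\to\infty$.*

In particular, (B) fails for $\beta=1/2$.

### Methods and credits

Interpolating $\omega_n$ by a function $g$ and studying $g(s)\overline{g(\bar s)}$ is Carlson's idea. It was localized in [HS], where the second-difference argument of Lemma 5 also appears. The new ingredient in Theorem 1 is an exact interpolation whose non-exponential factor grows like a polynomial of degree $n_F(R)$. It uses a change of variables of the kind employed in uniform asymptotics by Temme [T].

Theorem 4(a) refines the argument in [HS] suggested by Nazarov. The gain comes from comparing the radii $r$ and $r/2$. Theorem 4(b) is modelled on Nazarov's subharmonic example in a single disk [HS, §4.2].

## 2. Preliminaries

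We write $f^*(s)=\overline{f(\bar s)}$ and $(s)_k=s(s-1)\cdots(s-k+1)$.

### Local factorization

Let $F\not\equiv0$ have type at most $\sigma$. Put $S=1+\sigma$, so that $|F(z)|\le Ae^{S|z|}$ for some $A$. Let $c_0z^{k_0}$ be the first nonzero Taylor term of $F$. For large $R$, set
$$m=n_F(R),\qquad P(z)=c_0z^{k_0}\prod_{0<|\lambda|\le R}(1-z/\lambda).$$
In $|z|\le R$ write $F=Pe^h$ with $h(0)=0$, and put $\alpha=h'(0)$.

On $|z|=2R$ we have $|P|\ge|c_0|$. The maximum principle for $F/P$ therefore gives $\operatorname{Re}h\le3SR$ when $R$ is large. By Carathéodory's inequality, the $k$th Taylor coefficient of $h$ has modulus at most $6SR^{1-k}$. Hence, for $|z|\le R/2$,
$$|\alpha|\le6S,\qquad|h'(z)-\alpha|\le36S|z|/R,\qquad|h(z)-\alpha z|\le18S|z|^2/R.\tag{2}$$

Let $J(r)\le Ae^{Sr}$ be the geometric mean of $|F|$ on $|z|=r$. For $r\le R$, Jensen's formula gives $J(r)=|c_0|r^{k_0}\prod\max(1,r/|\lambda|)$. Put
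$$\ell(r)=-\sum_{0<|\lambda|\le R}\log\big(1-\min\{r/|\lambda|,|\lambda|/r\}\big)\ge0.$$
Comparing factor by factor, for $0<|z|=r\le r'\le R$ we get
$$e^{-\ell(r)}J(r)\le|P(z)|\le2^mJ(r),\qquad J(r)\le J(r')\le(r'/r)^mJ(r).\tag{3}$$
Since $-\int_0^1\log(1-t)\,dt/t=\pi^2/6$, we have
$$\int_0^\infty\ell(t)\frac{dt}t\le\frac{\pi^2m}3,\quad\text{so every interval }[r,2r]\text{ contains a }t\text{ with }\ell(t)\le5m.\tag{4}$$

### Classical tools

*Minimum modulus theorem* [L, Ch. I, Theorem 11]. Let $f$ be holomorphic in $|z|\le2er$ with $f(0)=1$, and let $0<\eta<1$. Then
$$\log|f(z)|\ge-\Big(2+\log\frac{3e}{2\eta}\Big)\log M_f(2er)$$
in $|z|\le r$, outside disks whose radii sum to at most $4\eta r$.

*Beurling's estimate* ([B]; see [NRS, Lemma 4.1]). Let $f$ be holomorphic in $|z|\le r_2$, and let $0<r_1<r_2$ and $b>0$. Let $\mathcal E$ be the set of $t\in(r_1,r_2)$ with $\min_{|z|=t}|f|\le b$. Then
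$$\log^+\frac{M_f(r_1)}b\le2\exp\Big(-\frac12\int_{\mathcal E}\frac{dt}t\Big)\log^+\frac{M_f(r_2)}b.\tag{5}$$

*Stability.* Let $f\not\equiv0$ be entire. By Rouché's theorem, every entire $\tilde f$ sufficiently close to $f$ on $|z|\le R+1$ satisfies $n_{\tilde f}(R)\le n_f(R)\le n_{\tilde f}(R+1)$.

**Lemma 5.** *Suppose that for arbitrarily large $N$ there is a zero-free holomorphic function $g$ in $|s|<N$ with $g(n)=\omega_n$ for $0\le n<N$ and $|g|\le e^{CN}$, where $C$ is independent of $N$. Then $F$ is an exponential.*

*Proof.* All $\omega_n$ are nonzero, and $g(0)=\omega_0$ is fixed. Carathéodory's inequality gives $(\log g)''=O(1/N)$ in $|s|\le N/2$. So for each fixed $n$ we have $\omega_n\omega_{n+2}/\omega_{n+1}^2=e^{O(1/N)}$. Letting $N\to\infty$ shows that $(\omega_n)$ is a geometric progression. ∎

## 3. An exact interpolation formula

**Lemma 6.** *Let $q$ be holomorphic in $|z|<10\rho$, with $q(0)=0$ and $|q'|\le1/100$. There are functions $H$ and, for each polynomial $p$, $B_p$, all holomorphic in $|s|<\rho$, such that*
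$$\big(p\,e^{z+q}\big)^{(n)}(0)=e^{H(n)}B_p(n)\qquad(0\le n<\rho),$$
$$|H|\le\rho,\qquad|B_p|\le3M_p(5\rho),\qquad|B_1-1|\le1/10.$$
*The function $H$ does not depend on $p$.*

*Proof.* Consider bounded holomorphic functions on $\{|w|<8\rho,\ |s|<\rho\}$, with the supremum norm. By the maximum principle in $w$, the operator
$$(\mathcal D\Psi)(w,s)=\frac{\Psi(w,s)-\Psi(s,s)}{w-s}$$
has norm at most $2/(7\rho)$. For $\|v\|\le1/20$, put
$$\Psi_v=w(e^v-1-v)+q(we^v).$$
The derivative of this expression in $v$ has modulus at most $8\rho(e^{1/20}-1+e^{1/20}/100)\le\rho/2$. Also $\|\Psi_0\|\le0.08\rho$, so $\|\Psi_v\|\le0.105\rho$. Thus $v\mapsto-\mathcal D\Psi_v$ maps the ball $\|v\|\le1/20$ into itself and has Lipschitz constant at most $1/7$.

Let $v$ be its fixed point, and put $H(s)=\Psi_v(s,s)$. The equation $(w-s)v+\Psi_v=H(s)$ says that
$$z+q(z)-sv(w,s)=w+H(s),\qquad\text{where }z=we^{v(w,s)}.\tag{6}$$

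Define
$$a(w,s)=p(we^v)(1+w\,\partial_wv)=\sum_ka_k(s)w^k .$$
For $|w|\le4\rho$, Cauchy's estimate gives $|w\,\partial_wv|\le1/20$. Hence $|a_k(s)|\le1.05\,M_p(5\rho)(4\rho)^{-k}$.

Let $0\le n<\rho$ be an integer. As $w$ traverses $|w|=4\rho$, the curve $z=we^{v(w,n)}$ winds once around $0$. Cauchy's formula and (6) give
$$\big(pe^{z+q}\big)^{(n)}(0)=e^{H(n)}\frac{n!}{2\pi i}\oint\frac{e^wa(w,n)}{w^{n+1}}\,dw=e^{H(n)}\sum_{k\le n}a_k(n)(n)_k.$$
So we may take $B_p(s)=\sum_{0\le k<\rho}a_k(s)(s)_k$. In this sum $|(s)_k|\le(2\rho)^k$, which gives the bound on $B_p$. When $p=1$ we have $|a-1|\le1/20$ for $|w|\le4\rho$, and the same estimate gives $|B_1-1|\le1/10$. ∎

## 4. Proof of Theorem 1

### Part (a)

Let $\Theta\ge100$ be a constant, to be chosen in terms of $\varepsilon$ alone. Put
$$K=8e^6S,\qquad\rho=\Theta N,\qquad R=36000\,SK^2\rho .$$
Then $R=C_\varepsilon S^3N$. We use the factorization of Section 2 at this radius. In this proof, $C$ denotes absolute constants.

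If $m>N/2$, then $U_F(N)\le N+1\le2m$. So assume $m\le N/2$.

**Step 1: small $\alpha$.** Suppose $|\alpha|<1/K$, and let $\max(1,2m)\le n\le N$. On $|z|=Kn$, (2) and (3) give
$$|h|\le2n,\qquad|P|\le(2KS)^mJ(n/S)\le A(2KS)^{n/2}e^n.$$
Cauchy's estimate and $n!\le n^n$ now give
$$|\omega_n|\le A\big(e^3\sqrt{2S/K}\big)^n=A2^{-n}.$$
Hence $U_F(N)\le2m+O_F(1)$, and (1) follows. From now on, assume $1/K\le|\alpha|\le6S$.

**Step 2: interpolation.** Write $f(z)=F(z/\alpha)=p(z)f_1(z)$, where
$$p(z)=P(z/\alpha),\qquad f_1=e^{z+q},\qquad q(z)=h(z/\alpha)-z.$$
By (2), $|q'|\le360SK^2\rho/R=1/100$ in $|z|<10\rho$. Apply Lemma 6, and put
$$B=B_p,\qquad g(s)=\alpha^se^{H(s)}B(s),\qquad J_0=J(N/|\alpha|),$$
using the principal value of $\log\alpha$. Then $g(n)=\omega_n$ for $0\le n<\rho$. By (3),
$$|B(s)|\le3(10\Theta)^mJ_0\qquad(|s|<\rho).\tag{7}$$

In particular, $|g|\le e^{O(N)}$ in $|s|<N$, with an implied constant independent of $N$. Since $F$ is not an exponential, Lemma 5 shows that **$B$ has a zero in $|s|<N$** once $N$ is large.

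**Step 3: a lower bound for $B$.** Let $\kappa=10^{-6}$. By (3) and (4), there is a $t\in[\kappa N,2\kappa N]$ with
$$\min_{|z|=t}|p|\ge(\kappa e^{-5})^mJ_0.$$
Let $\|\cdot\|_t$ be the normalized $L^2$ norm on $|z|=t$. For $n\le N$, the $n$th Taylor coefficient of $f$ equals that of $f_1$ multiplied by $B(n)/B_1(n)$. The part of $f$ of degree greater than $N$ has $\|\cdot\|_t$-norm at most
$$(t/N)^N\|f\|_N\le(2e^2\kappa)^N2^mJ_0.$$
Parseval's identity therefore gives
$$(\kappa e^{-5})^mJ_0\|f_1\|_t\le\|f\|_t\le2M_B(N)\|f_1\|_t+(2e^2\kappa)^N2^mJ_0.$$
Now $\|f_1\|_t\ge1$ and $m\le N/2$. So the ratio of the last term to the left side is at most $(8e^9\kappa)^{N/2}\le1/2$. It follows that $M_B(N)\ge\frac14(\kappa e^{-5})^mJ_0$. With (7), this gives
$$\sup_{|s|<\Theta N}|B|\le e^{C(m+1)}\Theta^mM_B(N).\tag{8}$$

By (8) and the three-circles theorem, $M_B(20N)\le e^{C(m+1)}M_B(N)$. Choose $s_0$ with $|s_0|=N$ and $|B(s_0)|=M_B(N)$. Apply the minimum modulus theorem to $B(s_0+\cdot)/B(s_0)$, with $r=3N$ and $\eta=1/48$. The exceptional radii sum to at most $N/4$, so there is a $t'\in[N,2N]$ with
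$$\min_{|s|=t'}|B|\ge e^{-C(m+1)}M_B(N).\tag{9}$$

**Step 4: counting critical points.** Put
$$Q=BB^*,\qquad T(s)=2s\log|\alpha|+H(s)+H^*(s),\qquad E=Q'+T'Q.$$
On the real axis $|g|^2=e^TQ$, and its derivative is $e^TE$. By Rolle's theorem, $U_F(N)\le Z+1$, where $Z$ is the number of zeros of $E$ in $[0,N]$.

By Step 2 and the argument principle,
$$\frac1{2\pi i}\oint_{|s|=t'}\frac EQ\,ds=\frac1{2\pi i}\oint_{|s|=t'}\frac{Q'}Q\,ds\ge2.$$
Together with (9), this gives a point $s_1$ with $|s_1|\le2N$ and
$$|E(s_1)|\ge N^{-1}e^{-C(m+1)}M_B(N)^2.$$
On $|s|\le\rho/2$, Cauchy's estimates and (8) give
$$|E|\le C_\sigma e^{C(m+1)}\Theta^{2m}M_B(N)^2,$$
where $C_\sigma$ depends only on $\sigma$.

The interval $[0,N]$ lies within distance $3N$ of $s_1$. Jensen's formula in the disk $|s-s_1|\le\rho/4$ therefore yields
$$Z\log(\Theta/12)\le2m\log\Theta+C(m+1)+\log N+\log C_\sigma.$$
Choose $\Theta$ so large that
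$$\frac{2\log\Theta+C}{\log(\Theta/12)}\le2+\varepsilon,\qquad\frac1{\log(\Theta/12)}\le\frac\varepsilon2.$$
Then (1) holds for all large $N$. ∎

### Part (b)

Call a nonconstant real polynomial $q$ *admissible* if $q(0)=0$, $q>-1$ on $\mathbb R$, and all its zeros are simple nonnegative integers. Its degree is then even, say $2d$, and its leading coefficient is positive.

Let $p(s)=\prod(1-s/\zeta)$, where $\zeta$ runs over the $d$ zeros of $1+q$ in the upper half-plane. Then $|p|^2=1+q$ on $\mathbb R$. The function $F_q=\sum p(n)z^n/n!$ is $e^z$ times a polynomial of degree $d$. So it has $d$ zeros, while $|p(n)|=1$ at each of the $2d$ zeros $n$ of $q$.

For a large integer $k$, put
$$\Pi(s)=\prod_{n=k^4}^{k^4+2k-1}(1-s/n),\qquad\tilde q=q\Pi.$$
Then $\tilde q$ is admissible, because:

- on $[0,k^4]$ we have $0\le\Pi\le1$;
- on $[k^4,k^4+2k]$ we have $|\tilde q|=O\big(k^{8d}(2k^{-3})^{2k}\big)=o(1)$;
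- elsewhere on $\mathbb R$, both factors are positive.

As $k\to\infty$, $\Pi\to1$ uniformly on $|s|\le k^2$. By Rouché's theorem, $1+\tilde q$ has exactly $2d$ zeros in that disk, and they tend to the zeros of $1+q$. The other $k$ zeros in the upper half-plane contribute to the associated polynomial $\tilde p$ a factor within $e^{|s|/k}-1$ of $1$. Hence
$$\sup_n2^{-n}|\tilde p(n)-p(n)|\to0.$$

Start from $q_0=s(s-1)$ and iterate with rapidly increasing $k_j$, obtaining polynomials $q_j$ of degree $2d_j\ge2k_j$. Put $N_j=k_j^4+2k_j$. The functions $F_{q_j}$ converge to a function $F$ of type at most $2$. By stability, we can ensure that $n_F(N_j^2)\le d_j$ for all $j$.

Each $q_j$ divides all the later ones, so $U_F(N_j)\ge2d_j\ge N_j^{1/4}$. Finally, $|\omega_0|=|\omega_1|=1$, while $|\omega_2|$ can be kept close to $\sqrt3$. So $F$ is not an exponential. ∎

## 5. Proof of Theorem 3

### The lower bound

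Suppose all $|\omega_n|=1$, and $n_F(R)\le R/1200$ for arbitrarily large $R$. We show that $F$ is an exponential.

We have $|F(z)|\le e^{|z|}$, and Cauchy's estimate gives $\log M_F(r)=r-o(r)$. By (3),
$$0\le\log J(R)\le\frac{1+\log1200}{1200}R<0.0068R.$$
In $|z|<R$ write $F=\mathcal Be^{\psi}$, where $\mathcal B$ is the Blaschke product of the zeros in that disk. Then $\operatorname{Re}\psi\le R$ and $\operatorname{Re}\psi(0)=\log J(R)$. So for $k\ge1$, the $k$th Taylor coefficient of $\psi$ has modulus at most $2R^{1-k}$.

Put $a=\psi'(0)$, $r=R/16$ and $G=e^{-az}F=\sum G_kz^k$. Then
$$\log M_G(r)\le0.0068R+\frac{2r^2}{R-r}\le0.243r.$$
Consequently $3/4\le|a|\le2$ for large $R$.

Let $\rho=2|a|r/3$ and $p(s)=\sum_{k\le\rho}G_ka^{-k}(s)_k$. Then $\omega_n=a^np(n)$ for $0\le n\le\rho$. For $|s|\le\rho$ and $k\le\rho$, the AM–GM inequality gives $|(s)_k|\le(3\rho/2)^k=(|a|r)^k$. Hence $|p(s)|\le e^{0.245r}$ there, for large $R$.

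The function $W(s)=p(s)p^*(s)-|a|^{-2s}$ vanishes at all integers in $[0,\rho]$, and
$$\log|W(\rho e^{i\theta})|\le\log2+\rho\max\{0.735/|a|,\ -2\log|a|\cos\theta\}.$$
The mean over $\theta$ of this maximum is at most $0.98$. For $|a|\le1.6$ this bound holds pointwise. For $|a|>1.6$ the mean is at most $0.46+\frac2\pi\log2<0.98$.

For fixed $\eta\in(0,1)$ and $|s|\le\eta\rho$, the Poisson–Jensen formula now gives
$$\rho^{-1}\log|W(s)|\le0.98\,\frac{1+\eta}{1-\eta}+\int_0^1\log(\eta+t)\,dt+o(1).$$
The integral tends to $-1$ as $\eta\to0$. So for a small absolute $\eta$ and large $R$,
$$|W(s)|\le e^{-\rho/100}<4^{-\eta\rho}\le\big||a|^{-2s}\big|\qquad(|s|\le\eta\rho).$$
Thus $p$ has no zeros in this disk. Lemma 5, applied to $a^sp(s)$, shows that $F$ is an exponential.

### The upper bound

Let $\Gamma$ be the closed left half of the unit circle. By Runge's theorem, approximate $-1$ at the origin and $2+z$ on $\Gamma$ by a polynomial, and symmetrize it. This gives a real polynomial $\phi$ with
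$$\phi(0)<0,\qquad\operatorname{Re}\phi>0\text{ on }\Gamma,\qquad\operatorname{Im}\phi(i)>0.$$
For small $\delta>0$, put $u=\max\{\operatorname{Re}z,\delta\operatorname{Re}\phi\}$. There are $b>0$ and an annulus $\mathcal A\subset\{|z|<2\}$ around the unit circle, both independent of $\delta$, such that $u\ge b\delta$ on $\mathcal A$.

Let $I(t)$ be the mean of $u$ on $|z|=t$. The part of the unit circle where $\delta\operatorname{Re}\phi>\operatorname{Re}z$ differs from $\Gamma$ by a set of measure $O(\delta)$, and equality holds at only finitely many points. Therefore, for small $\delta$,
$$I'(1)\le\frac1\pi+\frac\delta{2\pi}\int_{\pi/2}^{3\pi/2}\operatorname{Re}\big(e^{i\theta}\phi'(e^{i\theta})\big)d\theta+O(\delta^2)=\frac{1-\delta\operatorname{Im}\phi(i)}\pi+O(\delta^2)<\frac1\pi.$$

Write $e^{\delta R\phi(z/R)}=\sum\xi_nz^n/n!$, with $\xi_n$ real, and put $d=\lceil\delta RM_\phi(2e)\rceil$. By Cauchy's estimate on $|z|=2eR$, the terms with $n>d$ contribute at most $1$ on $|z|\le2R$.

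Since $\operatorname{Re}\phi<0$ near $0$, Cauchy's estimate also gives $|\xi_n|\le(C\delta)^n$ for $n\le d$ and large $R$, where $C$ depends only on $\phi$. Fix $\delta$ so small that also $C\delta<1$ and $2C^2\delta<b$. Then fix $c'\in(I'(1),1/\pi)$.

Take a unimodular sequence with $\omega_n=1$ for $n>n_0$. For $n_0<n\le d$, replace $\omega_n$ by $\sqrt{1-\xi_n^2}+i\xi_n$. The resulting function satisfies
$$F_R(z)=e^z+ie^{\delta R\phi(z/R)}+O\big(R^{n_0}+e^{2C^2\delta^2R}\big)\qquad(|z|\le2R).$$
So the subharmonic functions $R^{-1}\log|F_R(Rz)|\le|z|$ converge to $u$ almost everywhere in $\mathcal A$, and hence in $L^1_{\rm loc}(\mathcal A)$. Their circular means are monotone, so they converge to the continuous function $I$. Jensen's formula gives
$$\limsup_{R\to\infty}\frac{n_{F_R}(R)}R\le\lim_{t\downarrow1}\frac{I(t)-I(1)}{\log t}<c'.$$

Start from $(-1,1,1,\dots)$ with $n_0=2$, and repeat this modification. At each stage take $n_0$ so large that, by stability, no later change destroys the earlier bounds. The limit is not an exponential, and it satisfies $n_F(R_j)\le c'R_j$ along a sequence $R_j\to\infty$. ∎

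## 6. Proof of Theorem 4

### Part (a)

Normalize so that $F(0)=1$. The bounds on $\omega_n$, together with Cauchy's estimate for $n=\lfloor r\rfloor$, give
$$r-C\log(r+2)\le\log M_F(r)\le r+C.\tag{10}$$
Suppose that $m=n_F(R)\le C\mu$, where $\mu=\sqrt R/\log R$, along a sequence $R\to\infty$. We show that $F$ is an exponential. All constants below are independent of $R$.

Use the factorization of Section 2, and put $\gamma(r)=\max_{|z|=r}\operatorname{Re}h-r$. By (3) and (10),
$$-C\mu\le\gamma(r)+\log J(r)\le C+\ell(r)\qquad(0<r\le R/2).\tag{11}$$
Also $\log J(r)\le\log J(1)+m\log R=o(R)$. Taking $r$ to be a small fixed multiple of $R$ and using (2), we get $|\alpha|\ge1/2$. After a rotation, we may assume $\alpha>0$.

**Step 1: continuation of $\gamma$, as in [HS].** For complex $s,\theta$ with $|s|\le R/20$ and $|\operatorname{Im}\theta|\le2$, put
$$V(s,\theta)=\tfrac12\big(h(se^{i\theta})+h^*(se^{-i\theta})\big)=\alpha s\cos\theta+O(|s|^2/R).$$
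Then $s^{-1}\partial_\theta V=-\alpha\sin\theta+O(|s|/R)$ for $|\theta|\le1$.

Let $\rho=cR$ with $c$ small. For $|s|\le\rho$, Rouché's theorem shows that $s^{-1}\partial_\theta V$ has exactly one zero $\theta(s)$ in $|\theta|<1$. This zero is simple, so it depends holomorphically on $s$.

For real $s\in(0,\rho]$, the maximum of $V(s,\cdot)$ on $[-\pi,\pi]$ is attained in $(-1,1)$, hence at $\theta(s)$. Thus $\gamma(s)=V(s,\theta(s))-s$ extends holomorphically to $|s|\le\rho$, with $\gamma(0)=0$ and $|\gamma|\le CR$.

**Step 2: comparing two radii.** Put $\Delta(s)=\gamma(s)-\gamma(s/2)$. By (3) and (11),
$$|\Delta(t)|\le C\mu+\ell(t)+\ell(t/2)\qquad(0<t\le\rho).$$
By (4) and Chebyshev's inequality, $|\Delta(t)|\le C_1\mu$ outside a set of bounded logarithmic measure. Beurling's estimate (5) gives
$$\log^+\frac{M_\Delta(\mu^2)}{C_1\mu}\le C\sqrt{\mu^2/\rho}\,\log R\le C.$$
By Schwarz's lemma, $|\Delta(s)|\le C|s|/\mu$ for $|s|\le\mu^2$. Since $\gamma(s)=\sum_{k\ge0}\Delta(2^{-k}s)$, we get $|\gamma|\le C\mu$ on this disk.

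Now apply (11) at a point $t\in[\mu^2/2,\mu^2]$ with $\ell(t)\le5m$. With (3), this gives $\log J(\mu^2)\le C\mu$.

**Step 3: a global bound on the zeros.** Put
$$f(s)=e^{\gamma(s)}\prod_{|\lambda|\le R}(1-s/|\lambda|).$$
Then $f(0)=1$, and $\log M_f(\mu^2)\le C\mu$ by Step 2. For $0<t\le\mu^2$,
$$|f(t)|\le e^{\gamma(t)}\min_{|z|=t}|P|\le e^{-t}M_F(t)\le C.$$
By (5), $\log M_f(r)\le C+C\sqrt r$ for $r<\mu^2$. Apply Jensen's formula and let $R\to\infty$. Since $F(0)\ne0$, we obtain $n_F(r)\le C\sqrt r$ **for all** $r>0$.

**Step 4: conclusion.** By Hadamard's theorem, $F=e^{az}G$ with $G=\prod(1-z/\lambda)$, and
$$\log M_G(r)\le\int_0^\infty\frac{r\,n_F(t)}{t(t+r)}\,dt=O(\sqrt r).\tag{12}$$
By (10), $|a|\ge1$, and $G$ is bounded on the ray $az>0$. If $G$ is nonconstant, (5) gives $\log M_G(r)\ge c\sqrt r$ for all large $r$.

Take $r=\delta R$ in (12), with $\delta>0$ fixed, and split the integral at $\mu^2$ and $R$. This gives
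$$c\sqrt{\delta R}\le C\mu+2m\log\log R+C\delta\sqrt R.$$
Letting $R\to\infty$ yields $c\sqrt\delta\le C\delta$, which is false for small $\delta$. Hence $G$ is constant. ∎

### Part (b)

Write $w=x+iy$ and $\|E\|=\sup_{w\in\mathbb C}|E(w)|e^{-y^2}$. Let $\mathcal T$ be the class of nonconstant even trigonometric polynomials, of arbitrary real period.

**Lemma 7.** *Let $E\in\mathcal T$ satisfy $\|E-1\|<\eta$. Along a sequence $L\to\infty$ there are $E_L\in\mathcal T$ such that $E_L\to E$ locally uniformly,*
$$\|E_L-1\|<\eta,\qquad n_{E_L}(L)\le C_E\,L/\log L.$$

*Proof.* Constants may depend on $E$. Let $2\pi/\beta$ be a period of $E$, and let $\tau\in\beta\mathbb N$ be its largest frequency. Then, for some $a\ne0$,
$$E(\zeta)=ae^{-i\tau\zeta}\big(1+O(e^{-\beta\operatorname{Im}\zeta})\big)\qquad(\operatorname{Im}\zeta\ge0).\tag{13}$$

*A change of variable.* For a large integer $D$, choose $L\in[e^{4D},2e^{4D}]$ with $2\beta L/(D+1)\in\mathbb Z$. Let $K_D(t)=\sum_{|k|<D}(1-|k|/D)e^{ikt}$ be the Fejér kernel, and put
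$$\Phi(w)=\frac1{D+1}\int_0^w\big(1+K_D(t/L)\big)\,dt.$$
The function $\Phi$ is odd and is real on $\mathbb R$. The increment $\Phi(w+2\pi L)-\Phi(w)=4\pi L/(D+1)$ is a multiple of $2\pi/\beta$.

The derivative $\Phi'$ is a convex combination of the functions $e^{ikw/L}$ with $|k|<D$. So $\Phi(w)\to w$ locally uniformly, and
$$|\Phi'(w)|\le e^{D|y|/L},\qquad|\Phi'(w)-\Phi'(x)|\le e^{D|y|/L}-1.$$
Also $\Phi'\ge1/(D+1)$ on $\mathbb R$. Integrating vertically, for large $D$ we get
$$|\operatorname{Im}\Phi(w)|\le|y|e^{D|y|/L}\ \text{ for all }w,\qquad\operatorname{Im}\Phi(w)\ge\frac y{2D}\ \text{ for }0\le y\le5\sqrt L.\tag{14}$$

*Removing the distant zeros.* The entire functions $X=E\circ\Phi$ and $Y=ae^{-i\tau\Phi}$ have period $2\pi L$. In the strip $\sqrt L\le y\le5\sqrt L$, (13) and (14) show that the principal logarithm $u=\log(X/Y)$ is periodic and is $O(e^{-\beta\sqrt L/(2D)})$.

Split its Fourier series in $e^{ikw/L}$ as $u=u_++u_-$, according as $k\ge0$ or $k<0$. Estimate the coefficients on the two boundary lines. This shows that $u_+$ is holomorphic for $y\ge2\sqrt L$, that $u_-$ is holomorphic for $y\le4\sqrt L$, and that both are $O(\sqrt L\,e^{-\beta\sqrt L/(2D)})=o(1)$ in these half-planes. Define
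$$W(w)=\begin{cases}X(w)\,e^{-u_-(w)-u_-(-w)},&|y|<4\sqrt L,\\ Y(w)\,e^{u_+(w)-u_-(-w)},&y>2\sqrt L,\end{cases}$$
and put $W(w)=W(-w)$ for $y<-2\sqrt L$.

The definitions agree on the overlaps. So $W$ is entire, even and $2\pi L$-periodic. Uniformly, $W=X(1+o(1))$ for $|y|\le3\sqrt L$, and $W=Y(1+o(1))$ for $y\ge3\sqrt L$. In particular, by (13) and (14),
$$|W(w)|\le C\exp\big(\tau|y|e^{D|y|/L}\big).\tag{15}$$

*Truncation.* On $|y|=2L$, (15) gives $|W|\le Ce^{2\tau L^{3/2}}$. So the $k$th Fourier coefficient of $W$ has modulus at most $Ce^{2\tau L^{3/2}-2|k|}$. Let $E_L$ be the partial Fourier sum over $|k|\le L^{7/4}$. Then
$$|E_L-W|\le e^{-L^{7/4}/2}\qquad(|y|\le L).$$
Hence $E_L\to E$ locally uniformly.

*Counting zeros.* On the line $y=L$ we have $|Y|\ge|a|e^{-\tau L^{3/2}}$, so $E_L=Y(1+o(1))$ there. Along one period of this line, the argument of $E_L$ therefore changes by $-4\pi\tau L/(D+1)$.

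By evenness and the argument principle, $E_L$ has exactly $4\tau L/(D+1)$ zeros per period in the strip $|y|\le L$. The disk $|w|\le L$ fits in one period, and $D\sim\frac14\log L$. This proves the bound on $n_{E_L}(L)$.

*The norm.* Fix a large $y_0\ge4\tau$, independent of $D$. There are three ranges.

- Let $|y|\le y_0$. By (14), $|E_L-1|\le|X-1|+o(1)\le(\|E-1\|+o(1))e^{y^2}$.
- Let $y_0\le|y|\le L$. The convex function $t\mapsto\tau e^{Dt/L}/t$ is at most $1/2$ at both $t=y_0$ and $t=L$. So (15) gives $|E_L-1|\le Ce^{y^2/2}\le\frac\eta2e^{y^2}$, provided $y_0$ is large enough.
- Let $|y|\ge L$. The function $E_L$ has exponential type at most $L^{3/4}$ and is bounded by a constant on $\mathbb R$. So $|E_L-1|\le Ce^{L^{3/4}|y|}=o(1)e^{y^2}$.

Thus $\|E_L-1\|<\eta$ for large $D$. ∎

To prove Theorem 4(b), start from $1+\frac\eta2\cos w$ and apply Lemma 7 repeatedly. At stage $j$, take $L_j$ so large that the new function has at most $\varphi(L_j^2)L_j/\log(L_j^2)$ zeros in $|w|\le L_j$. Take it also so large that the successive functions converge locally uniformly and, by stability, the limit retains all these bounds and has a zero.

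The limit $E_\infty$ is even and entire, with $\|E_\infty-1\|\le\eta$. Define $G$ by $G(w^2)=E_\infty(w)$, and put $F=e^zG$. Then $F\not\equiv0$ has a zero, so it is not an exponential. It satisfies the required zero bound at $R_j=L_j^2$.

Finally, $|G(re^{i\theta})-1|\le\eta e^{r(1-\cos\theta)/2}$. Thus $|\omega_0-1|\le\eta$. For $n\ge1$, Cauchy's formula for $e^z(G-1)$ on $|z|=n$ gives
$$|\omega_n-1|\le\eta\,\frac{n!\,e^n}{2\pi n^n}\int_{-\pi}^{\pi}e^{-n(1-\cos\theta)/2}\,d\theta\le C\eta,$$
where $C$ is absolute, by Stirling's formula. Choosing $\eta$ small completes the proof. ∎
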